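# Coloured Ruijsenaars–Schneider systems, minimal nilpotent orbits and the soliton dynamics of all affine Toda field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish a soliton–particle correspondence for the Toda field theory of every affine Lie algebra, twisted or untwisted. The particles are the zeros of the tau functions, and they carry a colour for each node of the Dynkin diagram. They form a Poincaré invariant Hamiltonian system of Ruijsenaars–Schneider type. We linearize this system by an explicit birational symplectic map built from vertex operators, and we prove that it is Liouville integrable. We then show that on the multi-solitons of Olive, Turok and Underwood, the hyperbolic symplectic form and the energy of the particles equal those of the field theory. This answers a question of Braden–Hone and of Li.

## 1. Introduction

It has been known since the work of Ruijsenaars and Schneider [RS] that the solitons of the sine-Gordon equation move like the particles of an integrable relativistic system. Babelon and Bernard [BB] showed that this correspondence respects the symplectic structures. The sine-Gordon theory is the first of the affine Toda field theories, and all of these have solitons at imaginary coupling [H], [OTU], [KO]. For $A_n^{(1)}$, Braden and Hone [BH] wrote the tau functions as determinants and obtained Ruijsenaars–Schneider equations with spin. Li [L] derived these equations by Dirac reduction from a dynamical Poisson groupoid, and Fehér [F] showed that they are bi-Hamiltonian.

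Two questions were left open in [BH] and again in [L, Remark 5.7]. What is the particle system for the other affine Lie algebras? And how does the soliton phase space sit inside the larger phase space of the particles? The determinantal method gives no guidance for the first question, since the general tau function is a matrix element in a module of higher level.

In this paper we answer the first question, and we answer the second for the particle system which results. The idea is to follow the zeros of all the tau functions at once, so that the spins are replaced by further particles. Let $C$ be any affine Cartan matrix, with dual Kac labels $m_i$ and dual Coxeter number $h^\vee$. We take $Nm_i$ particles of colour $i$. For $E_8^{(1)}$, for example, there are $30N$ particles of nine colours. Along a multi-soliton, the light-cone evolution of their positions is
$$\ddot q_a=\frac12\sum_{b\ne a}C_{ba}\,\dot q_a\dot q_b\coth\frac{q_a-q_b}{2},\tag{1.1}$$
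where $C_{ba}$ is the entry of $C$ given by the colours of $b$ and $a$.

Our approach has three stages. First, we identify the polynomial solutions of Hirota's equations with the motions of a Hamiltonian system in the variables $w_a=e^{q_a}$ (Theorem 3.2). Second, we solve this system. It is birationally symplectomorphic to $N$ non-interacting copies of $\mathbb C^*\times\mathbb C\times\mathcal O$ modulo a finite group, where $\mathcal O$ is the minimal nilpotent orbit (Theorem 4.3). It is also Liouville integrable (Theorem 4.5). Third, we prove that the hyperbolic symplectic form of the particles restricts on the solitons to the symplectic form of the field theory, with the rapidities as action variables (Theorem 5.3). Among the motions found in the second stage, the solitons are exactly those in which all colours have the same mean velocity (Theorem 5.4). No case-by-case analysis is used.

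Several ingredients come from other subjects. The phase space of Section 3 is the usual coordinate chart on a monopole space or Coulomb branch [FKMM], and Proposition 3.1 is a classical form of relations in [GKLO]. For cyclic quivers, Arutyunov and Hardi [AH] identified these spaces with the spin models of [KZ] and exhibited their integrability. Quantum two-particle scattering in those models is compared with $A_n^{(1)}$ solitons in [ABH]. Theorem 4.3 may be viewed as an explicit version of the factorization of instanton spaces [BFG], and as an analogue for all types of the spectral coordinates of the Gibbons–Hermsen system [GH]. The method of following poles goes back to [AMM]. To our knowledge, no soliton–particle correspondence for a general affine Lie algebra has been given before.

Section 2 recalls the Lie theory which we need. Section 3 introduces the particle systems, Section 4 solves them, and Section 5 treats the solitons. We work over $\mathbb C$ throughout, as the solitons themselves are complex.

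## 2. Preliminaries

In this section we fix notation and recall the facts about affine Lie algebras and vertex operators which are used later.

Let $C=(C_{ij})_{i,j\in I}$, $C_{ij}=\alpha_j(\alpha_i^\vee)$, be a Cartan matrix of affine type $X_l^{(r)}$. Let $(n_i)$ and $(m_i)$ be the primitive vectors of positive integers with $\sum_jC_{ij}n_j=0=\sum_im_iC_{ij}$. Put
$$h=\sum n_i,\qquad h^\vee=\sum m_i,\qquad \kappa_i=n_i/m_i,\qquad K=\sum m_i\alpha_i^\vee .$$
The matrix $B_{ij}=C_{ij}\kappa_j$ is symmetric. It defines a nondegenerate form $\langle\alpha_i^\vee,\alpha_j^\vee\rangle=B_{ij}$ on $\mathfrak h=(\bigoplus\mathbb C\alpha_i^\vee)/\mathbb CK$.

Let $\partial_\pm=\partial_x\pm\partial_t$ be the derivatives in $x_\pm=(x\pm t)/2$. The affine Toda equation for an $\mathfrak h$-valued field is
$$\partial_+\partial_-\phi=\sum_im_ie^{\alpha_i(\phi)}\alpha_i^\vee.\tag{2.1}$$
At coupling $\sqrt{-1}\,\beta$, the symplectic form and the energy are, up to the common factor $2/\beta^2$,
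$$\Omega_{\rm field}=\frac12\int\langle d\phi_t\wedge d\phi\rangle\,dx,\qquad
\mathcal E=-\frac12\int\Big(\frac{\langle\phi_t,\phi_t\rangle+\langle\phi_x,\phi_x\rangle}2+\sum_in_i(e^{\alpha_i(\phi)}-1)\Big)dx.\tag{2.2}$$
Given functions $\tau_i$, we set
$$\phi=-\sum_i\alpha_i^\vee\log\tau_i,\qquad \psi=\sum_i\kappa_i\log\tau_i,\qquad P_i=e^{\alpha_i(\phi)}=\prod_j\tau_j^{-C_{ji}}.$$
Then $\phi$ solves (2.1) whenever Hirota's equations hold:
$$\partial_+\partial_-\log\tau_i=m_i(1-P_i).\tag{2.3}$$

We use the principal realization [K, Theorem 8.7 and Chapter 14]. Let $\mathfrak g$ be the simple Lie algebra of type $X_l$ and $G$ its simply connected group. Normalize the invariant form $(\cdot|\cdot)$ so that long roots have square length $2$. There is an automorphism $\sigma$ of order $rh$, acting on $\mathfrak g_j$ by $\zeta^j$ with $\zeta=e^{2\pi\sqrt{-1}/rh}$, such that the derived Kac–Moody algebra of $C$ is
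$$\hat{\mathfrak g}=\bigoplus_{j\in\mathbb Z}\lambda^j\mathfrak g_j\oplus\mathbb CK,\qquad\text{with cocycle }\ \tfrac1{rh}\operatorname{Res}_{\lambda=0}(dX|Y).$$
Its Chevalley generators are $e_i=\lambda E_i$ and $f_i=\lambda^{-1}F_i$. The $e_i$ generate $\mathfrak n_+=\bigoplus_{j>0}\lambda^j\mathfrak g_j$, the $F_i$ form a basis of $\mathfrak g_{-1}$, and
$$(E_i|F_j)=r\kappa_i\delta_{ij}.\tag{2.4}$$
The elements $E_+=\sum E_i$ and $E_-=\sum m_iF_i$ are regular semisimple and commute. Their centralizer $\mathfrak s$ is a $\sigma$-stable Cartan subalgebra with $\mathfrak s\cap\mathfrak g_0=0$. Roots $\gamma$ and root vectors $e_\gamma$ of $\mathfrak g$ will always refer to $\mathfrak s$.

The orbit $\mathcal O$ of a long root vector has dimension $2h^\vee-2$ [W], since $h^\vee$ is also the dual Coxeter number of $\mathfrak g$. Every adjoint orbit carries the symplectic form $\varpi_\xi([X,\xi],[Y,\xi])=(\xi|[X,Y])$.

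Let $V_m$ be the irreducible vacuum module of level $m$ for the central extension of $\mathfrak g((\epsilon))$, with vacuum vector $\mathbf 1$. Let $U$ be the set of $z\in(\mathbb C^*)^n$ for which the $z_k^{rh}$ are distinct. A rational $\mathfrak g$-valued function is called equivariant if $X(\zeta\lambda)=\sigma X(\lambda)$. We write $X_0$ and $X_\infty$ for its expansions at $0$ and $\infty$. We let $X_{z_k}=X(z_ke^{\epsilon/rh})$ act on the $k$-th factor of $V_m^{\otimes n}$.

The next theorem is the propagation of vacua [HK, Theorem A] for a cyclic group acting on $\mathbb P^1$.

**Theorem 2.1** [HK]. *Let $L$ be an integrable highest weight $\hat{\mathfrak g}$-module of level $m\ge1$, let $\overline L$ be the product of its graded pieces, and let $z\in U$. There is a unique linear map $Y_z:V_m^{\otimes n}\to\operatorname{Hom}(L,\overline L)$ such that $Y_z(\mathbf 1^{\otimes n})=\mathrm{id}$ and*
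$$X_\infty Y_z(u)-Y_z(u)X_0=\sum_kY_z(X_{z_k}u)\tag{2.5}$$
*for every equivariant $X$ with poles only at $0$, $\infty$ and the points $\zeta^jz_k$.*

The matrix elements of $Y_z$ can be computed recursively from (2.5), so they are regular functions on $U$. By uniqueness, a point carrying $\mathbf 1$ may be dropped. Likewise, $Y_z(u)$ is unchanged if $z_k$ is replaced by $\zeta z_k$ and $\sigma$ is applied to the $k$-th factor.

Let $\xi_{(j)}$ be the component of $\xi\in\mathfrak g$ in $\mathfrak g_j$. For $n=1$, apply (2.5) to $X=((\lambda/z)^{rh}-1)^{-1}\sum_{j=0}^{rh-1}(\lambda/z)^j\xi_{(j)}$ and $u=\mathbf 1$. This gives
$$Y_z(\xi\epsilon^{-1}\mathbf 1)=\hat\xi(z):=\sum_{j\in\mathbb Z}(\lambda/z)^j\xi_{(j)}.\tag{2.6}$$
In general, $Y_z$ gives the usual analytically continued products of these currents.

We shall use repeatedly that, by interpolation and averaging, *any prescribed finite jets at $z_1,\dots,z_n$ are attained by an element of $\mathfrak n_+$.*

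**Lemma 2.2.** *If $|\Lambda\rangle$ is the highest vector of $L$, then $u\mapsto Y_z(u)|\Lambda\rangle$ is injective.*

*Proof.* By (2.5) and interpolation, the kernel is stable under each of the $n$ copies of $\mathfrak g[[\epsilon]]$. If it is nonzero, it contains a nonzero vector killed by each copy of $\epsilon\mathfrak g[[\epsilon]]$. As $V_m$ is irreducible, this vector is a multiple of $\mathbf 1^{\otimes n}$. But $Y_z(\mathbf 1^{\otimes n})=\mathrm{id}$. $\square$

## 3. Coloured Ruijsenaars–Schneider systems and polynomial tau functions

Fix $N\ge1$ and take $Nm_i$ particles of colour $i$ for each $i\in I$. We write $a\in i$ if particle $a$ has colour $i$. A particle index on $C,B,m,n,\kappa$ or $\delta$ stands for its colour. Note that $\sum_bC_{ba}=0$.

Let $M_N$ be the space of all $(w_a,p_a)$ with distinct $w_a\in\mathbb C$ and with $p_a\in\mathbb C^*$, modulo permutations within each colour. Put
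$$R_a=\prod_{b\ne a}(w_a-w_b)^{-C_{ba}},\qquad \bar p_a=R_a/p_a,\qquad\theta_a=\tfrac12\log(p_a/\bar p_a).$$
The bar does not denote conjugation. Locally $p_a=e^{\theta_a}R_a^{1/2}$ and $\bar p_a=e^{-\theta_a}R_a^{1/2}$. We write $\partial_a=\partial/\partial w_a$ at fixed $\theta$.

The *coloured Ruijsenaars–Schneider system* of $C$ is given by
$$\omega=\sum_a\kappa_a\,dw_a\wedge d\theta_a,\qquad H_+=\sum_a\kappa_ap_a,\qquad H_-=-\sum_an_a\bar p_a.\tag{3.1}$$
Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$, and $\{F,H\}=X_HF$. Let $\mathsf e_i$ and $\mathsf f_i$ be the fields of $\kappa_i\sum_{a\in i}p_a$ and $-\kappa_i\sum_{a\in i}\bar p_a$. The fields of $H_\pm$ are then $\partial_+=\sum\mathsf e_i$ and $\partial_-=\sum m_i\mathsf f_i$.

**Proposition 3.1.** *We have*
$$\mathsf e_iw_a=\delta_{ia}p_a,\qquad\mathsf f_iw_a=\delta_{ia}\bar p_a,\qquad\mathsf e_i\bar p_a=\mathsf f_ip_a=\delta_{ia}\partial_aR_a.\tag{3.2}$$
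*With $\mathcal B=\sum\kappa_aw_a$, the Poincaré relations $\{H_+,H_-\}=0$ and $\{\mathcal B,H_\pm\}=\pm H_\pm$ hold.*

*Proof.* For $a\ne b$,
$$\kappa_b\,\partial_a\log R_b=\frac{B_{ab}}{w_b-w_a}=-\kappa_a\,\partial_b\log R_a.\tag{3.3}$$
Hamilton's equations give $\mathsf e_iw_a=\delta_{ia}p_a$ and
$$\mathsf e_i\log\bar p_a=\frac12\sum_{b\in i}p_b\Big(\frac{\kappa_b}{\kappa_a}\partial_a\log R_b+\partial_b\log R_a\Big)=\delta_{ia}\,p_a\,\partial_a\log R_a.$$
The involution $p\leftrightarrow\bar p$ reverses $\omega$ and exchanges $\mathsf e_i$ with $\mathsf f_i$. This proves (3.2), and the brackets with $\mathcal B$ follow.

Put $\tau_i(w)=\prod_{a\in i}(w-w_a)$. Then $P_i=1+w^{-1}\sum_bC_{bi}w_b+O(w^{-2})$ at infinity, and
$$P_i=1+\sum_{a\in i}\Big(\frac{R_a}{(w-w_a)^2}+\frac{\partial_aR_a}{w-w_a}\Big).\tag{3.4}$$
Hence $\partial_+H_-=-\sum_an_a\partial_aR_a=-\sum_bw_b\sum_iC_{bi}n_i=0$. $\square$

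**Theorem 3.2.** *Let the functions $w_a(x_+,x_-)$ take distinct values. The polynomials $\tau_i=\prod_{a\in i}(w-w_a)$ solve (2.3) identically in $w$ if and only if $(w_a,\partial_+w_a)$ is a joint trajectory of $H_+$ and $H_-$ in $M_N$.*

*Proof.* By (3.4), equation (2.3) is equivalent to
$$\partial_+w_a\,\partial_-w_a=m_aR_a,\qquad\partial_+\partial_-w_a=m_a\,\partial_aR_a.$$
Put $p_a=\partial_+w_a$. The first equation says that $p_a\neq0$ and $\partial_-w_a=m_a\bar p_a$. The second then says both $\partial_-p_a=m_a\partial_aR_a$ and $\partial_+\bar p_a=\partial_aR_a$. By (3.2), these are Hamilton's equations. $\square$

**Remark 3.3.** Hirota's method looks for terminating series $\tau_i=1+\varepsilon\tau_i^{(1)}+\cdots$. Let $\nu_i$ be their degrees. The left side of (2.3) is bounded as $\varepsilon\to\infty$, so $\sum_j\nu_jC_{ji}\ge0$ for all $i$. Pairing with $(n_i)$ forces equality, so $\nu_i=Nm_i$. Thus, with $w=1/\varepsilon$, Theorem 3.2 covers every terminating series whose zeros are distinct.

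The link with the field theory is the family of symplectic forms
$$\Omega_w=\sum_a\kappa_a\frac{dw_a\wedge d\theta_a}{w_a-w}.\tag{3.5}$$
Below, $\phi=\phi(w)$ and $\psi=\psi(w)$ are formed from the $\tau_i(w)$, and $d$ is taken at fixed $w$.

**Proposition 3.4.** *For every $i$,*
$$\iota_{\mathsf e_i}\Omega_w=d(\mathsf e_i\psi)+\tfrac12\langle\mathsf e_i\phi,d\phi\rangle,\qquad-\iota_{\mathsf f_i}\Omega_w=d(\mathsf f_i\psi)+\tfrac12\langle\mathsf f_i\phi,d\phi\rangle.\tag{3.6}$$
*Consequently, with $\mathcal L$ the Lie derivative,*
$$\mathcal L_{\partial_x}\Omega_w=\tfrac12\langle d\phi_t\wedge d\phi\rangle,\qquad\partial_\pm^2\psi=-\tfrac12\langle\partial_\pm\phi,\partial_\pm\phi\rangle.\tag{3.7}$$

*Proof.* We have $\mathsf e_i\psi=\sum_{b\in i}\kappa_bp_b/(w_b-w)$, while
$$\iota_{\mathsf e_i}\Omega_w=\sum_{b\in i}\kappa_b\Big(\frac{p_b\,d\theta_b}{w_b-w}+\sum_a\frac{\partial_ap_b\,dw_a}{w_a-w}\Big).$$
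Therefore
$$\iota_{\mathsf e_i}\Omega_w-d(\mathsf e_i\psi)=\sum_{b\in i}\kappa_b\Big(\frac{p_b\,dw_b}{(w_b-w)^2}+\sum_{a\ne b}\frac{(w_b-w_a)\,\partial_ap_b\,dw_a}{(w_a-w)(w_b-w)}\Big).$$
By (3.3) and $B_{bb}=2\kappa_b$, the right side equals
$$\frac12\sum_{b\in i}\sum_aB_{ab}\frac{p_b}{w_b-w}\,\frac{dw_a}{w_a-w}=\tfrac12\langle\mathsf e_i\phi,d\phi\rangle.$$
The formula for $\mathsf f_i$ follows from $p\leftrightarrow\bar p$. Summing over $i$ gives $\pm\iota_{\partial_\pm}\Omega_w=d\partial_\pm\psi+\frac12\langle\partial_\pm\phi,d\phi\rangle$. Applying $d$ yields the first identity in (3.7). Contracting once more with $\partial_\pm$ yields the second. $\square$

The form $\Omega_0$ is the hyperbolic one. Put $q_a=\log w_a$, $\vartheta_a=\theta_a-\frac14\sum_bC_{ba}q_b$ and $\mathcal H_\pm=\partial_\pm\psi(0)=\sum\kappa_a\partial_\pm q_a$. Then
$$\Omega_0=\sum_a\kappa_a\,dq_a\wedge d\vartheta_a,\qquad\mathcal H_+=\sum_a\kappa_ae^{\vartheta_a}\prod_{b\ne a}\Big(2\sinh\frac{q_a-q_b}2\Big)^{-C_{ba}/2}.\tag{3.8}$$

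**Definition 3.5.** A trajectory is *balanced* if all $\tau_i(0)\ne0$ and $\partial_+\phi(0)=0$ along it. Equivalently, the mean velocity $\frac1{Nm_i}\sum_{a\in i}\partial_+q_a$ is the same for all colours $i$.

**Corollary 3.6.** *Along a balanced trajectory, the $x_+$-evolution is the Hamiltonian flow of (3.8), and it satisfies (1.1).*

*Proof.* The first assertion is (3.6) at $w=0$. From (3.2), $\ddot w_a=\sum_{b\ne a}C_{ba}\dot w_a\dot w_b/(w_a-w_b)$. In the variables $q_a$, this is (1.1) with the additional term $-\frac12\dot q_a\sum_bC_{ba}\dot q_b$. That term vanishes on a balanced trajectory. $\square$

## 4. Solution by vertex operators and Liouville integrability

The goal of this section is to construct families of polynomial tau functions on which all of $\hat{\mathfrak g}$ acts, and to show that one such family fills a dense open part of $M_N$.

### 4.1 Families of polynomial tau functions

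For a root $\gamma$, put $\ell=2/(\gamma|\gamma)\in\{1,2,3\}$. In $V_1$, the vector $(e_\gamma\epsilon^{-1})^j\mathbf 1$ is nonzero exactly for $j\le\ell$. So for $Q\in\mathbb C^*$,
$$u_{\gamma,Q}(w)=w^\ell\exp(-Qw^{-1}e_\gamma\epsilon^{-1})\mathbf 1\tag{4.1}$$
is a nowhere vanishing polynomial in $w$ with leading term $w^\ell\mathbf 1$.

Let $S_\gamma\subset V_1[w]$ be its orbit under $G[[\epsilon]]$. The group acts through a connected finite-dimensional quotient, so $S_\gamma$ is smooth and irreducible. It does not depend on $Q$. If $u\in S_\gamma$, then $u(w)^{\otimes m}$ lies in the submodule $V_m\subset V_1^{\otimes m}$ generated by $\mathbf 1^{\otimes m}$.

Choose roots $\gamma_1,\dots,\gamma_n$, and put $N=\sum\ell_k$ and $S=U\times S_{\gamma_1}\times\dots\times S_{\gamma_n}$. A point $(z,u_1,\dots,u_n)$ of $S$ defines, on modules of level $m$, the operator
$$g(w)=Y_z\big(u_1(w)^{\otimes m}\otimes\dots\otimes u_n(w)^{\otimes m}\big).$$
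Write $\langle A\rangle_i=\langle\Lambda_i|A|\Lambda_i\rangle$, where the fundamental weight $\Lambda_i$ has level $m_i$. Then
$$\tau_i(w)=\langle g(w)\rangle_i\tag{4.2}$$
is monic of degree $Nm_i$. Let $S^\circ\subset S$ be the open set on which $T=\prod_i\tau_i$ has simple zeros.

Each $X\in\hat{\mathfrak g}$ defines a vector field $X^\#$ on $S$ by $X^\#z=0$ and $X^\#u_k=X_{z_k}u_k$, with $K^\#=0$. By (2.5),
$$X^\#g(w)=[X,g(w)].\tag{4.3}$$
The fields $\partial_\pm=(\lambda^{\pm1}E_\pm)^\#$ are complete and commute. By interpolation, the fields from $\mathfrak n_+$ span the tangent spaces of the fibres of $S\to U$.

**Proposition 4.1.** *The polynomials (4.2) solve (2.3). Let $w_a$, $a\in i$, be the zeros of $\tau_i$, and put $p_a=e_i^\#w_a$. This defines a morphism $\Phi:S^\circ\to M_N$ which carries $e_i^\#,f_i^\#$ to $\mathsf e_i,\mathsf f_i$.*

*Proof.* Let $L,L'$ have levels $m,m'$. Let $\jmath$ and $\pi$ be the inclusion and projection of an irreducible summand of $L\otimes L'$. The restriction of $\pi(Y_z\otimes Y_z)\jmath$ to $V_{m+m'}^{\otimes n}$ has the properties in Theorem 2.1. Hence $\pi(g\otimes g)\jmath=g$.

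For the summand generated by the product of highest vectors, this gives $\langle\Lambda|g|\Lambda\rangle=\prod_j\tau_j^{\Lambda(\alpha_j^\vee)}$. Next take the summand generated by $f_i|\Lambda_i\rangle\otimes|\Lambda_i\rangle-|\Lambda_i\rangle\otimes f_i|\Lambda_i\rangle$, which has highest weight $2\Lambda_i-\alpha_i$. We obtain the familiar identity
$$\tau_i\langle e_igf_i\rangle_i-\langle e_ig\rangle_i\langle gf_i\rangle_i=\tau_i^2P_i.$$
On the other hand, (4.3) gives
$$e_j^\#\tau_i=\delta_{ij}\langle e_ig\rangle_i,\qquad f_j^\#\tau_i=-\delta_{ij}\langle gf_i\rangle_i,$$
$$f_j^\#e_i^\#\tau_i=e_j^\#f_i^\#\tau_i=\delta_{ij}(\tau_i-\langle e_igf_i\rangle_i).$$
Therefore
$$f_j^\#e_i^\#\log\tau_i=e_j^\#f_i^\#\log\tau_i=\delta_{ij}(1-P_i),$$
which implies (2.3). Now compare with (3.4). The double poles give $p_a\,f_i^\#w_a=R_a$, so $p_a\ne0$ and $f_i^\#w_a=\bar p_a$. The simple poles give the remaining equations in (3.2). $\square$

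**Proposition 4.2.** *Every fibre of $S\to U$ meets $S^\circ$.*

*Proof.* Let $F$ be a fibre, and let $D$ be an irreducible component of $\{\tau_i=0\}\subset F\times\mathbb C$. For $j\ne i$, the field $e_j^\#$ kills $\tau_i$, so it is tangent to $D$.

Suppose that $e_i^\#$ is also tangent to $D$. Then all the iterated derivatives $\langle e_{j_1}\cdots e_{j_s}g(w)\rangle_i$ of $\tau_i$ vanish on $D$. By irreducibility of the module, $g(w)|\Lambda_i\rangle=0$ on $D$. This contradicts Lemma 2.2, because no $u_k(w)$ vanishes.

So $e_i^\#$ is generically transverse to $D$. In particular $D$ is not a component of $\{\tau_j=0\}$ for $j\ne i$. Moreover $(e_i^\#)^2\tau_i=\langle e_i^2g\rangle_i=0$, so $\tau_i$ vanishes to first order along $D$. Thus $T$ has no repeated factor over the function field of $F$, and its discriminant is not identically zero on $F$. $\square$

We shall also use the *dilations* $u_k(w)\mapsto s^{\ell_k}u_k(w/s)$, $s\in\mathbb C^*$. They send $u_{\gamma,Q}$ to $u_{\gamma,sQ}$, preserve $S$, and commute with every $X^\#$. They multiply $w_a$, $p_a$ and $\bar p_a$ by $s$.

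### 4.2 Linearization and integrability

Take all the roots long, so that $n=N$, and denote the resulting family by $S_N$. Its points are given by $z\in U$ and
$$u_k(w)=(w-c_k)\mathbf 1-\xi_k\epsilon^{-1}\mathbf 1,\qquad c_k\in\mathbb C,\quad\xi_k\in\mathcal O.$$
In these coordinates
$$X^\#\xi_k=[X(z_k),\xi_k],\qquad X^\#c_k=\tfrac1{rh}\big(z_kX'(z_k)\,\big|\,\xi_k\big).\tag{4.4}$$
The group $W=(\mathbb Z/rh)^N\rtimes\mathfrak S_N$ acts freely on $S_N$, by permutations and by $(z_k,c_k,\xi_k)\mapsto(\zeta z_k,c_k,\sigma\xi_k)$. It preserves $g(w)$.

**Theorem 4.3.** *The map $\Phi$ is an isomorphism of $S_N^\circ/W$ onto a dense open subset of $M_N$, and*
$$\Phi^*\omega=\sum_{k=1}^N\Big(h\,dc_k\wedge d\log z_k+\frac1r\,\varpi(\xi_k)\Big).\tag{4.5}$$
*The joint flow of $H_\pm$ fixes the $z_k$ and is given by*
$$\xi_k\mapsto e^{\operatorname{ad}(x_+z_kE_++x_-z_k^{-1}E_-)}\xi_k,\qquad c_k\mapsto c_k+\tfrac1{rh}(x_+z_kE_+-x_-z_k^{-1}E_-|\xi_k).\tag{4.6}$$

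*Proof.* Formula (4.6) follows from (4.4) and Proposition 4.1. Let $\omega'$ be the right side of (4.5). By (4.4), the field $X^\#$ is Hamiltonian for $\omega'$, with Hamiltonian
$$J_X=\frac1r\sum_k(X(z_k)|\xi_k).$$
Compare the coefficients of $w^{Nm_i-1}$ in $e_i^\#\tau_i=\langle e_ig\rangle_i$. Using (2.6) and (2.4), we find
$$\kappa_i\sum_{a\in i}p_a=\kappa_i\sum_k\langle e_i\hat\xi_k(z_k)\rangle_i=\frac1r\sum_kz_k(E_i|\xi_k)=J_{e_i}.$$
Hence each $e_i^\#$ lies in the kernel of the closed form $\Delta=\Phi^*\omega-\omega'$.

The vector fields in this kernel are closed under brackets. They therefore include those from $\mathfrak n_+$, and so all fields tangent to the fibres of $S_N\to U$. The generator $Z$ of the dilations is such a field, so $\mathcal L_Z\Delta=0$. But both $\Phi^*\omega$ and $\omega'$ have degree one under dilations, so $\mathcal L_Z\Delta=\Delta$. This proves (4.5). As both spaces have dimension $2Nh^\vee$, the map $\Phi$ is étale.

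It remains to prove injectivity modulo $W$. Let two points have the same image. Since $e_j^\#J_X=J_{[X,e_j]}$, every $J_X$ with $X\in\mathfrak n_+$ is pulled back from $M_N$, so it takes equal values at the two points. As the $\xi_k$ are nonzero, interpolation shows that, after applying an element of $W$, the two points have the same $z_k$ and $\xi_k$.

All the functions $\langle e_{j_1}\cdots e_{j_s}g(w)\rangle_i$ are pulled back from $M_N$ as well, so the two vectors $g(w)|\Lambda_i\rangle$ agree. By Lemma 2.2, the vectors $u_k(w)$ at the two points are proportional. They have the same $\xi_k\neq0$, so the $c_k$ agree too. $\square$

Let $\mathcal F$ be the algebra of functions on $\mathcal O$ generated by $\xi\mapsto\chi(\xi+sE_+)$, where $\chi$ is an invariant polynomial and $s\in\mathbb C$. It is Poisson commutative [MF]. Its completeness for a generic shift is known (see [PY]), but we need the particular shift $E_+$. The proof below is modelled on the isotropy of the nilpotent cone in the Hitchin system.

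**Lemma 4.4.** *The algebra $\mathcal F$ has transcendence degree $h^\vee-1$.*

*Proof.* Commutativity gives the upper bound. Consider the level set
$$\mathcal Z=\{\xi\in\mathcal O:\ \chi(\xi+sE_+)=\chi(sE_+)\ \text{for all }\chi,s\}.$$
It is nonempty, since it contains the long root vectors. By the theorem on fibre dimensions, it suffices to show that $\mathcal Z$ is isotropic.

For $s\ne0$, the map $\xi\mapsto\xi+sE_+$ sends $\mathcal Z$ into the orbit of $sE_+$. Let $\varpi_s$ be the pull-back of the form of that orbit to the smooth part of $\mathcal Z$. It is holomorphic in $s\in\mathbb C^*$. Writing $\xi+sE_+=s(E_++\xi/s)$ shows that $\varpi_s=O(1/s)$ as $s\to\infty$.

Choose a Borel subalgebra $\mathfrak s\oplus\mathfrak n$. The orbit of $sE_+$ projects to the flag variety of $G$. Since that variety is projective, the resulting map on $\mathcal Z\times\mathbb C^*$ extends across $s=0$ near a generic point of any component of $\mathcal Z$. There we may write
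$$\xi+sE_+=\operatorname{Ad}_Ay,\qquad y\in sE_++\mathfrak n,$$
with $A\in G$ and $y$ holomorphic in $(\xi,s)$ for small $s$.

For fixed $s$ we have the general identity $(\operatorname{Ad}_Ay)^*\varpi=y^*\varpi-d(y|A^{-1}dA)$. Here $y^*\varpi=0$. For $s\ne0$ this holds because $sE_++\mathfrak n$ is an orbit of $\exp\mathfrak n$ and is orthogonal to $[\mathfrak n,\mathfrak n]$. For $s=0$ it holds because $\mathcal O\cap\mathfrak n$ is isotropic [CG, Theorem 3.3.7].

Thus $\varpi_s$ extends holomorphically to $s=0$, with value $\varpi|_{\mathcal Z}$. By Liouville's theorem it vanishes. $\square$

**Theorem 4.5.** *For every affine Cartan matrix and every $N$, the system (3.1) is Liouville integrable. That is, $H_+$ and $H_-$ have $Nh^\vee$ independent common rational integrals in involution on $M_N$.*

*Proof.* Consider the field generated by the $z_k$ and the functions $f(\xi_k)$, $f\in\mathcal F$. It is Poisson commutative by (4.5), and it has transcendence degree $Nh^\vee$ by Lemma 4.4. Its elements are invariant under (4.6), since $\exp\mathfrak s$ fixes $E_+$. It is $W$-stable, since $\sigma E_+=\zeta E_+$. Its $W$-invariants have the same transcendence degree, and they are rational functions on $M_N$ by Theorem 4.3. $\square$

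## 5. Soliton dynamics and the symplectic form of the field theory

We return to arbitrary roots $\gamma_1,\dots,\gamma_n$. The *soliton manifold* $\Sigma\simeq U\times(\mathbb C^*)^n$ is the submanifold of $S$ on which $u_k=u_{\gamma_k,Q_k}$. On $\Sigma$,
$$\tau_i(w)=w^{Nm_i}\Big\langle\prod_k\exp\big(-w^{-1}Q_k\,\hat e_{\gamma_k}(z_k)\big)\Big\rangle_i.\tag{5.1}$$
Since $\epsilon\,\mathfrak s[[\epsilon]]$ kills (4.1), the fields $\partial_\pm$ are tangent to $\Sigma$, and
$$\partial_\pm\log Q_k=\mu_k^\pm:=z_k^{\pm1}\gamma_k(E_\pm)\ne0.\tag{5.2}$$
At $w=-1$, (5.1) and (5.2) are the $n$-soliton solutions of [OTU] and [KO]. The $\sigma$-orbit of $\gamma_k$ is the species of the $k$-th soliton, and $\log z_k$ is its rapidity up to a constant.

For some species, several particles occupy the same position at all times. For example, $D_5^{(1)}$ has a soliton with $\tau_i=w+Q$ at the four end nodes and $\tau_i=(w-Q)^2$ at the two middle nodes. To include such species, we first show that the forms $\Omega_w$ have no singularity at collisions.

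**Proposition 5.1.** *The form $T(w)\,\Phi^*\Omega_w$ is a polynomial in $w$ whose coefficients are regular on all of $S$.*

*Proof.* It is a polynomial in $w$ by (3.5). Expand $\Phi^*\Omega_w=\sum_{j\ge1}w^{-j}\Omega^{(j)}$. It suffices to show that each $\Omega^{(j)}$ is regular. By (3.6), the form $\mathcal L_{e_i^\#}\Omega^{(j)}$ is a coefficient of $\frac12\langle d(e_i^\#\phi)\wedge d\phi\rangle$ at $w=\infty$, so it is regular on $S$.

Suppose that $\Omega^{(j)}$ has a pole along an irreducible hypersurface $D$. Differentiation along a field transverse to $D$ would raise the order of the pole. Hence every $e_i^\#$ is tangent to $D$, and so is every field from $\mathfrak n_+$. Thus $D$ is a union of fibres of $S\to U$. By Proposition 4.2 it meets $S^\circ$, where $\Omega^{(j)}$ is regular. This is a contradiction. As $S$ is smooth, $\Omega^{(j)}$ is regular. $\square$

We denote the extended form again by $\Omega_w$. By continuity, Proposition 3.4 holds on $S$ wherever $T(w)\ne0$.

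The next lemma reflects the fact that the highest power of a soliton generator is a vertex operator [KO], [Kn]. We give a direct proof.

**Lemma 5.2.** *On $\Sigma$ we have $\tau_i(0)=A_i(z)\prod_kQ_k^{\ell_km_i}$, where $A_i$ has no zeros on $U$.*

*Proof.* Only the non-vanishing needs proof. The vector $y=g(0)|\Lambda_i\rangle$ is nonzero by Lemma 2.2. Up to a scalar, $u_k(0)^{\otimes m_i}$ is the image of the vacuum under the reflection associated with $e_{\gamma_k}\epsilon^{-1}$. Its line is therefore stable under $\operatorname{Ad}(\epsilon^{-\gamma_k^\vee})\mathfrak g[[\epsilon]]$.

Consider the equivariant map into $\exp\mathfrak s$ given by
$$\Gamma(\lambda)=\prod_k\prod_{j=0}^{rh-1}(1-\zeta^jz_k/\lambda)^{-\sigma^j\gamma_k^\vee}.$$
It equals $1$ at infinity. It is regular at $0$, because $\sum_j\sigma^j\gamma_k^\vee\in\mathfrak s\cap\mathfrak g_0=0$.

For $l\in I$, put $X=\operatorname{Ad}_\Gamma e_l$. Then $X_0|\Lambda_i\rangle=0$, and each $X_{z_k}$ preserves the line of $u_k(0)^{\otimes m_i}$. By (2.5), $X_\infty y$ is a multiple of $y$. But $X_\infty$ is $e_l$ plus terms of degree at most zero. So $e_l$ kills the nonzero component of $y$ of highest degree. This holds for all $l$, so that component is a multiple of $|\Lambda_i\rangle$. Hence $\tau_i(0)\ne0$. $\square$

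Call a point of $\Sigma$ *physical* if $\operatorname{Re}(\mu_k^++\mu_k^-)>0$ for all $k$ and $T(-1)$ has no zero on the line $t=0$, $x\in\mathbb R$. These conditions say that the field $\phi(-1)$ is smooth on that line and tends exponentially to a vacuum at each end. We can now state the soliton–particle correspondence.

**Theorem 5.3.** *Let $C$ be any affine Cartan matrix, and let $\Sigma$ be the manifold of $n$-solitons of any species.*

*(a) Every soliton is balanced. Where the $Nh^\vee$ zeros $w_a=e^{q_a}$ of its tau functions are distinct, they form a trajectory of (3.1). Their $x_+$-evolution is then the flow of the hyperbolic system (3.8), and it obeys (1.1).*

*(b) The restriction of $\Omega_0$ to $\Sigma$ is symplectic. More precisely,*
$$\Omega_0|_\Sigma=h\sum_k\ell_k\,d\log Q_k\wedge d\log z_k+\Theta,\tag{5.3}$$
*where $\Theta$ is a closed form in the $z_k$ alone. The fields $\partial_\pm$ have Hamiltonians $\pm\mathcal H_\pm$, and $\mathcal H_\pm=h\sum_k\ell_k\mu_k^\pm$ on $\Sigma$.*

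*(c) At every physical point, the field $\phi(-1)$ satisfies*
$$\Omega_{\rm field}=\Omega_0|_\Sigma,\qquad\mathcal E=\tfrac12(\mathcal H_++\mathcal H_-).$$

*Proof.* (a) By Lemma 5.2 and (5.2), $\partial_\pm\log\tau_i(0)=m_i\sum_k\ell_k\mu_k^\pm$. So solitons are balanced, and $\mathcal H_\pm$ have the values stated in (b). Now apply Proposition 4.1 and Corollary 3.6. We also note that (2.3) gives $P_i(0)=1$, so $d\phi(0)=0$ on $\Sigma$.

(b) Put $\eta_k=\log Q_k$ and $\rho_k=\log z_k$. In the frame $d\eta_k,d\rho_k$, a regular form on $\Sigma$ is a finite sum of components $Q^\nu\beta$, where $\nu\in\mathbb Z^n$ and the coefficients of $\beta$ depend only on $z$. The operator $\mathcal L_{\partial_+}$ preserves this decomposition. On the $\nu$-component it is multiplication by $\sum\nu_k\mu_k^+$ plus a nilpotent operator, induced by $d\eta_k\mapsto\mu_k^+d\rho_k$. Hence
$$\mathcal L_{\partial_+}\ \text{is injective on the $\nu$-component for every }\nu\ne0.\tag{5.4}$$

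By (3.6) and (a), $\iota_{\partial_\pm}\Omega_0=\pm d\mathcal H_\pm$ on $\Sigma$. Define $\Theta$ by (5.3). It is closed and regular, and $\iota_{\partial_\pm}\Theta=0$. By (5.4),
$$\Theta=\sum_{k<l}\alpha_{kl}\,d\eta_k\wedge d\eta_l+\sum_kd\eta_k\wedge\beta_k+\Theta',$$
where $\alpha_{kl}$, $\beta_k=\sum_l\beta_{kl}d\rho_l$ and $\Theta'$ are defined on $U$. Closedness shows that the $\alpha_{kl}$ are constant and the $\beta_k$ are closed.

The functions $\mu_k^+$ are linearly independent, so $\iota_{\partial_\pm}\Theta=0$ gives $\alpha_{kl}=0$ and $\sum_k\mu_k^\pm\beta_k=0$. Differentiating the last identity gives $\mu_k^\pm\beta_{kl}=\mu_l^\pm\beta_{lk}$ for both signs. For $k\ne l$ we have $\mu_k^+\mu_l^-\not\equiv\mu_k^-\mu_l^+$, so $\beta_{kl}=0$. Then $\beta_{kk}=0$ as well. Thus $\Theta=\Theta'$, and (5.3) is nondegenerate.

(c) Fix $w\ne0$. We claim that, in the frame $d\eta_k,d\rho_k$,
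$$\Omega_w=O(\max|Q_k|)\ \text{ as all }Q_k\to0,\qquad\Omega_w-\Omega_0=O(\max|Q_k|^{-1})\ \text{ as all }Q_k\to\infty.\tag{5.5}$$
By dilation, $\Omega^{(j)}|_\Sigma$ is homogeneous of degree $j\ge1$ in $Q$. Also $\mathcal L_{\partial_+}\Omega_w=\frac12\langle d\partial_+\phi\wedge d\phi\rangle$, and the expansion of $\phi$ at $w=\infty$ is a power series in the $Q_k/w$. By (5.4), no negative power of any $Q_k$ occurs in $\Omega^{(j)}$. So $T(w)\Omega_w$ is a polynomial in $Q$ without constant term. As $T(w)=w^{Nh^\vee}$ at $Q=0$, the first estimate follows.

For the second, Lemma 5.2 shows that $\tau_i(w)/\tau_i(0)$ is a polynomial in the $w/Q_k$ with constant term $1$. The coefficient of $w^j$ in the Taylor series of $\Omega_w-\Omega_0$ is regular on $\Sigma$ and homogeneous of degree $-j$. Since $d\phi(0)=0$, the same argument applies with $Q_k^{-1}$ in place of $Q_k$. This proves (5.5).

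Translation by $x$ multiplies $Q_k$ by $e^{x(\mu_k^++\mu_k^-)/2}$, and it changes $d\eta_k$ by a term linear in $x$. So at a physical point, the translate of $\Omega_{-1}$ tends to $0$ as $x\to-\infty$ and to the invariant form $\Omega_0$ as $x\to+\infty$. Integrating the first identity in (3.7) over $\mathbb R$ gives $\Omega_{\rm field}=\Omega_0|_\Sigma$.

Finally, (2.3) gives $\partial_+\partial_-\psi=\sum n_i(1-P_i)$. Together with the second identity in (3.7), this shows that $\mathcal E=\int\partial_x^2\psi\,dx$. The limits of $\partial_x\psi(-1)$ at $-\infty$ and $+\infty$ are $0$ and $\partial_x\psi(0)=\frac12(\mathcal H_++\mathcal H_-)$. $\square$

Locally $\Theta$ can be absorbed by shifting each $\log Q_k$ by a function of $z$. The soliton parameters are thus action–angle variables. On the field theory side, such shifts were computed by Spence and Underwood [SU], and the value of $\mathcal E$ is the mass formula of [OTU].

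Our last result explains how the additional degrees of freedom are removed.

**Theorem 5.4.** *A trajectory in $S_N$ is balanced if and only if it is an $N$-soliton, that is, if and only if every $c_k$ is zero and every $\xi_k$ is a root vector.*

*Proof.* One direction is Theorem 5.3(a). Suppose the trajectory is balanced. Then $\partial_+\log\tau_i(0)=m_i\mu$ with $\mu$ independent of $i$, and (3.7) gives $\partial_+\mu=0$. So $\tau_i(0)$ is a nonzero multiple of $e^{m_i\mu x_+}$ for all complex $x_+$.

Let $x_+$ tend to either end of a generic real line through $0$. By (4.6), $\xi_k$ is a sum of eigenvectors of $z_k\operatorname{ad}E_+$ with exponential coefficients. The dominant eigenvector lies in $\mathcal O$, because $\mathbb P(\mathcal O)$ is closed. On the flag variety $\mathbb P(\mathcal O)$, the zeros of the regular semisimple element $E_+$ are the fixed points of $\exp\mathfrak s$. So the dominant eigenvector is a root vector, and its exponent is nonzero.

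If this term grows, it dominates $u_k(0)$, since $c_k$ is at most linear in $x_+$. If it decays, then $\xi_k$ has no component in $\mathfrak s$, so $c_k$ is constant. In all cases
$$u_k(0)=e^{\nu_k^\pm x_+}(v_k^\pm+o(1))$$
at the two ends, where $v_k^\pm$ is a nonzero multiple of $\mathbf 1$ or of some $e_\gamma\epsilon^{-1}\mathbf 1$.

Apply Lemma 5.2 after dropping the points which carry $\mathbf 1$. It shows that $\tau_i(0)$ is asymptotic to a nonzero multiple of $\exp(m_ix_+\sum_k\nu_k^\pm)$. Hence $\sum\nu_k^+=\sum\nu_k^-$. But $\nu_k^+$ and $\nu_k^-$ are the exponents in $u_k(0)$ with the largest and the smallest growth rate along the line. So $\nu_k^+=\nu_k^-$ for every $k$, and only one exponent occurs in $u_k(0)$. Therefore $\xi_k$ is a root vector and $c_k=0$. $\square$

**Remark 5.5.** (a) The top exterior power of $\Omega_0$ is that of $\omega$ divided by $\pm T(0)$. So $\Omega_0$ is symplectic on the whole of $\{T(0)\ne0\}\subset S_N$. The manifolds of long-root solitons are symplectic submanifolds of this space, and hence are Dirac reductions of it in the sense of [L].

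(b) For $A_1^{(1)}$, the particles of the second colour sit at $q_a+\pi\sqrt{-1}$. Then (1.1) becomes $\ddot q_a=2\sum_{b\ne a}\dot q_a\dot q_b/\sinh(q_a-q_b)$, the system of [RS] and [BB]. For $A_n^{(1)}$, the particles of colour $0$ are those of [BH] and [L], up to a constant shift. We have not compared $\Omega_0$ with the groupoid bracket of [L].

(c) The space $S_N$ contains all soliton species in the simply-laced and twisted cases. For $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, the short-root solitons are covered by Theorem 5.3, but not by the converse Theorem 5.4. We have also assumed throughout that the $z_k^{rh}$ are distinct.
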